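\documentclass[a4paper]{amsart}
\usepackage{amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}(2,\R)}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{The almost cosymplectic Chern--Hamilton problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify critical metrics of the Chern--Hamilton energy on compact almost cosymplectic manifolds $(M,\alpha,\beta)$, where neither form need be closed. In dimension~$3$ we assume only that the Reeb flow preserves $\alpha$. A critical metric is then either normal or given by an explicit formula, in which the Reeb flow is a reparametrized algebraic Anosov flow. In any dimension, if the flow preserves both forms, a critical metric exists if and only if the flow is the quotient, by a compact group, of a bundle of diagonalizable homogeneous flows. These invariance hypotheses cannot be dropped. In particular, every nonsingular flow on a compact orientable $3$-manifold is the Reeb flow of some structure with a critical metric.
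\end{abstract}

\maketitle

\section{Introduction}

A natural way to single out a metric adapted to a geometric structure is to minimize an energy. For contact $3$-manifolds, Chern and Hamilton~\cite{CH} proposed an energy measuring the failure of the Reeb field to be Killing. Its Euler--Lagrange equation is due to Tanno~\cite{Ta}. Hozoori~\cite{Ho} and Mitsumatsu, Peralta-Salas and Slobodeanu~\cite{MPS} showed that a critical metric is either Sasakian or has an algebraic Anosov Reeb flow modelled on $\SLt$.

Dyhr, Gonz\'alez-Prieto, Miranda and Peralta-Salas~\cite[Theorem~1]{DGMP} proved the analogue for cosymplectic $3$-manifolds: a critical metric is either co-K\"ahler or a $\Sol$ metric on a hyperbolic mapping torus, and it minimizes the energy. They asked for a common generalization of contact and cosymplectic structures in which this dichotomy persists, and proposed the $R$-invariant almost cosymplectic structures. We answer their question, and extend their theorem both to a larger class of $3$-dimensional structures and to all dimensions.

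An \emph{almost cosymplectic structure} on $M^{2n+1}$ is a $1$-form $\alpha$ and a $2$-form $\beta$ such that $\vol:=\alpha\wedge\beta^n$ vanishes nowhere. Its Reeb field is defined by $\alpha(R)=1$ and $\iota_R\beta=0$. The structure is \emph{$R$-invariant} if $\Lie_R\alpha=0$ and $\Lie_R\beta=0$, and \emph{stable Hamiltonian} if moreover $d\beta=0$. The Chern--Hamilton energy of a compatible metric $g$, with associated $(1,1)$-tensor $\phi$ (Definition~\ref{def:compatible}), is
\[
E(g):=\int_M\|\Lie_Rg\|^2\,\vol .
\]
Our first result makes no assumption on $\beta$.

\begin{theorem}\label{thm:three}
Let $(M,\alpha,\beta)$ be a compact, connected almost cosymplectic $3$-manifold with $\Lie_R\alpha=0$. A compatible metric $g$ is critical if and only if one of the following holds.
\begin{enumerate}
\item $\Lie_R\phi=0$, that is, the almost contact metric structure is normal.
\item $M$ is a quotient of $\Sol$ or $\SLt$, and $(\alpha,\beta,g)$ is as in Example~\ref{ex:model}. In particular, the Reeb flow is a reparametrization of an algebraic Anosov flow.
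\end{enumerate}
If also $\Lie_R\beta=0$, then $R$ is Killing in case (1), and the reparametrization is by a constant in case (2).
\end{theorem}

The last sentence is the dichotomy suggested in~\cite{DGMP}. It contains both the contact and the cosymplectic case. In higher dimensions the dichotomy fails, even for mixing stable Hamiltonian flows (Example~\ref{ex:simple}). It is replaced by the class of \emph{fibrewise algebraic} flows of Definition~\ref{def:fibrewise}. These are the quotients by compact groups of bundles whose fibre is a homogeneous flow $(\Gamma\backslash G,\exp tX)$, with $\ad X$ diagonalizable over $\R$.

\begin{theorem}\label{thm:all}
A compact, connected, $R$-invariant almost cosymplectic manifold of any dimension admits a critical metric if and only if its Reeb flow is fibrewise algebraic. In that case:
\begin{enumerate}
\item every critical metric has constant torsion $\|\Lie_Rg\|^2=4\tr\bigl((\ad X)^2\bigr)$;
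\item if the structure is stable Hamiltonian, the image of $X$ in $\fg/\operatorname{rad}\fg$ spans the split part of a Cartan subalgebra.
\end{enumerate}
\end{theorem}

The split part of a Cartan subalgebra consists of its elements with real $\ad$-eigenvalues. For simple $\fg$, the restriction in (2) is the only one (Example~\ref{ex:simple}).

In dimension at least $5$, the hypothesis $\Lie_R\beta=0$ cannot be removed (Example~\ref{ex:holomorphic}). Without $\Lie_R\alpha=0$, a critical metric imposes no restriction at all on the dynamics:

\begin{theorem}\label{thm:flexible}
Let $R$ be a nowhere vanishing vector field on a compact $3$-manifold, and let $\beta$ be a nowhere vanishing $2$-form with $\iota_R\beta=0$. Then there is a $1$-form $\alpha$ with $\alpha(R)=1$ such that $(\alpha,\beta)$ admits a critical metric.
\end{theorem}

In addition, critical metrics minimize the energy on every compact almost cosymplectic manifold (Proposition~\ref{prop:EL}). Table~\ref{tab} summarizes the results.

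\begin{table}[ht]
\centering\small
\caption{Reeb flows of structures with a critical metric.}\label{tab}
\begin{tabular}{lll}
\toprule
Invariant forms & Dimension $3$ & Dimension $\ge5$\\
\midrule
$\alpha$ and $\beta$ & Killing or algebraic Anosov & fibrewise algebraic\\
$\alpha$ & normal, or as in Example~\ref{ex:model} & include all holomorphic suspensions\\
$\beta$ & all nonsingular conservative flows & include their products with surfaces\\
\bottomrule
\end{tabular}
\end{table}

The main difficulty in Theorem~\ref{thm:three} is the following. In~\cite{Ho,MPS,DGMP} the torsion is a first integral, which confines orbits to compact hyperbolic sets. This fails when $\beta$ is not invariant, and orbits could come arbitrarily close to the set where the flow is conformal. We build a locally homogeneous $4$-manifold over the complement of that set, and prove that it is complete by comparing two volume estimates. For flows already known to be Anosov with smooth splitting, this kind of geometric structure, and the reparametrizations in Example~\ref{ex:model}, go back to Ghys~\cite{Gh}.

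For Theorem~\ref{thm:all} we use an invariant connection, in the spirit of Kanai~\cite{Ka}, to lift the flow to one whose derivative is constant in a global frame. Such systems are called autonomous in~\cite{AM}. We then adapt Molino's construction of the basic fibration~\cite{Mol}. Theorem~\ref{thm:flexible} is proved by treating the Euler--Lagrange equation as a control system.

\section{Preliminaries}

All objects are smooth, and $M$ is compact, connected and without boundary. The Reeb flow is denoted by $\Phi^t$.

\subsection{Compatible metrics and the Chern--Hamilton functional}

\begin{definition}\label{def:compatible}
A metric $g$ is \emph{compatible} with $(\alpha,\beta)$ if there is a $(1,1)$-tensor $\phi$ with
\[
\phi^2=-1+\alpha\otimes R,\qquad \beta=g(\cdot,\phi\,\cdot),\qquad \alpha=g(R,\cdot).
\]
It is \emph{critical} if it is a critical point of $E$ among compatible metrics.
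\end{definition}

We identify $\xi:=\ker\alpha$ with $TM/\R R$. The flow acts on this quotient, so $\Lie_R$ acts on tensors of $\xi$. Write $g=\alpha\otimes\alpha+\gamma$, where $\gamma$ is a metric on $\xi$. Define a function $f$, a $1$-form $\kappa$ vanishing on $R$, and a symmetric endomorphism $A$ of $\xi$ by
\[
\Lie_R\vol=f\,\vol,\qquad \kappa=\Lie_R\alpha,\qquad \Lie_R\gamma=2\gamma(A\cdot,\cdot).
\]
Then
\begin{equation}\label{eq:density}
\|\Lie_Rg\|^2=4\tr A^2+2|\kappa|^2 .
\end{equation}
The compatible metrics are exactly those of the form $\alpha\otimes\alpha+\gamma(e^{2S}\cdot,\cdot)$, with $S$ symmetric and $S\phi=-\phi S$.

For any symmetric $S$, let $S^-=\frac12(S+\phi S\phi)$ be its component anticommuting with $\phi$. In dimension $3$ this is the traceless part, and we have $\Lie_R\beta=f\beta$ and $\tr A=f$. In that dimension we write $B:=A^-=A-f/2$.

\subsection{Algebraic Anosov flows and their reparametrizations}

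We use the following standard fact. Suppose that a connected manifold has a coframe satisfying the Maurer--Cartan equations of a simply connected Lie group $G$. Then it is locally isomorphic to $G$ with its left-invariant coframe. If the metric making the coframe orthonormal is complete, the manifold is $\Gamma\backslash G$ for a discrete subgroup $\Gamma$.

\begin{definition}
An \emph{algebraic coframe} on a $3$-manifold is a coframe $(\omega,\theta^+,\theta^-)$, with the pair $(\theta^+,\theta^-)$ defined only up to a common sign, such that for some constant $c_1$
\begin{equation}\label{eq:MC}
d\theta^\pm=\pm\,\omega\wedge\theta^\pm,\qquad d\omega=c_1\,\theta^+\wedge\theta^-.
\end{equation}
The dual frame is denoted by $(Y,X_+,X_-)$.
\end{definition}

These are the Maurer--Cartan equations of $G=\Sol$ if $c_1=0$, and of $G=\SLt$ otherwise. So a compact manifold with such a coframe is $\Gamma\backslash G$ up to a double cover, and $Y$ generates an \emph{algebraic Anosov flow}.

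\begin{example}\label{ex:model}
Take an algebraic coframe on $M$, a constant $c$ and a closed $1$-form $\eta$ such that $\tau:=c+\eta(Y)$ is positive. Set
\[
\alpha=c\,\omega+\eta,\qquad \beta=\tau\,\theta^+\wedge\theta^-,\qquad
g=\alpha^2+\tau\bigl((\theta^+)^2+(\theta^-)^2\bigr).
\]
Then $g$ is compatible, $R=Y/\tau$ and $\Lie_R\alpha=0$. Since $\Lie_R\theta^\pm=\pm\tau^{-1}\theta^\pm$, we get $f=R(\log\tau)$ and $B=\tau^{-1}\operatorname{diag}(1,-1)$. Hence $\Lie_RB+fB=0$.
\end{example}

\subsection{Fibrewise algebraic flows}

\begin{definition}\label{def:fibrewise}
A \emph{model flow} is a flow $\Gamma a\mapsto\Gamma a\exp tX$ on $\Gamma\backslash G$ whose only smooth first integrals are the constants. Here $G$ is a connected Lie group, $\Gamma$ is a cocompact lattice, and $X\in\fg$ has $\ad X$ diagonalizable over $\R$.

A flow on $M$ is \emph{fibrewise algebraic} if there are a principal bundle $P\to M$ with compact structure group $K$, a $K$-equivariant lift of the flow to $P$, and a fibre bundle $P\to W$, such that in suitable local trivializations $V\times(\Gamma\backslash G)$ the lifted flow is the identity on $V$ times a fixed model flow.
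\end{definition}

\begin{example}\label{ex:simple}
Let $G$ be a noncompact simple adjoint group and $\Gamma$ a torsion-free cocompact lattice; one exists by~\cite{Bo}. Let $X\neq0$ have $\ad X$ diagonalizable over $\R$. The flow of $X$ is mixing~\cite{Moo}, so it is a model flow. Let $\alpha=\langle X,\cdot\rangle/\langle X,X\rangle$, where $\langle\cdot,\cdot\rangle$ is the Killing form.

The spectrum of $\ad X$ is symmetric. Pairing opposite eigenspaces gives a form $\beta$ such that $(\alpha,\beta)$ is $R$-invariant with $R=X$. It lives on $\Gamma\backslash G$ or on $(\Gamma\backslash G)\times S^1$, whichever has odd dimension.

Suppose now that $\R X$ is the split part of a Cartan subalgebra $\mathfrak t\oplus\R X$, where $T=\exp\mathfrak t$ is a compact torus. For a regular element $H$ of this subalgebra, $\alpha$ and $\beta=d\langle H,\cdot\rangle$ descend to a stable Hamiltonian structure on $\Gamma\backslash G/T$. By Theorem~\ref{thm:all} it has a critical metric. For $G=\mathrm{SL}(3,\R)$, $X=\operatorname{diag}(1,1,-2)$ and $T=\mathrm{SO}(2)$, we obtain a $7$-manifold whose Reeb flow is mixing but not Anosov.
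\end{example}

\section{The critical point condition}

In the contact case, the first and second variations below are due to Tanno~\cite{Ta} and Deng~\cite{De}. The first variation for $R$-invariant structures is computed in~\cite{DGMP}.

\begin{proposition}\label{prop:EL}
On any compact almost cosymplectic manifold, a compatible metric is critical if and only if
\begin{equation}\label{eq:EL}
\bigl(\Lie_RA+fA+\tfrac12\,\kappa\otimes\kappa^\sharp\bigr)^-=0 .
\end{equation}
Every critical metric minimizes $E$.
\end{proposition}

\begin{proof}
Write a dot for $\Lie_R$. If $S$ is symmetric, differentiating $\gamma(S\cdot,\cdot)=\gamma(\cdot,S\cdot)$ shows that the adjoint of $\dot S$ is $\dot S^*=\dot S+2[A,S]$. In particular $\dot A$ is symmetric.

Let $\gamma_s=\gamma(e^{2sS}\cdot,\cdot)$ with $S=S^-$. Then $S$ is symmetric for every $\gamma_s$. From $A=\frac12\gamma_s^{-1}\dot\gamma_s$ we get $\partial_sA=\dot S+2[A,S]=\dot S^*$, and also $\partial_s\kappa^\sharp=-2S\kappa^\sharp$. By~\eqref{eq:density},
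\[
\frac{dE}{ds}=\int_M\bigl(8\tr(A\dot S)-4\kappa(S\kappa^\sharp)\bigr)\vol,\qquad
\frac{d^2E}{ds^2}=8\int_M\bigl(|\dot S|^2+|S\kappa^\sharp|^2\bigr)\vol\ge0 .
\]
Integrating by parts, the first derivative equals
\[
-8\int_M\tr\bigl((\dot A+fA+\tfrac12\kappa\otimes\kappa^\sharp)S\bigr)\vol .
\]
This gives~\eqref{eq:EL}. Every compatible metric lies on one of these paths, so convexity gives the last claim.
\end{proof}

\begin{corollary}\label{cor:EL}
If $\dim M=3$ and $\Lie_R\alpha=0$, then $g$ is critical if and only if $\Lie_RB+fB=0$. If the structure is $R$-invariant, then $g$ is critical if and only if $\Lie_RA=0$.
\end{corollary}

\begin{proof}
The first claim is immediate. In the second, $f$ and $\kappa$ vanish, and $\dot\beta=0$ gives $\dot\phi=-2A\phi$. Since $\dot\phi$ anticommutes with $\phi$, so does $A$. Differentiating $A\phi+\phi A=0$ shows that $\dot A$ does too.
\end{proof}

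\begin{remark}
For $R$-invariant structures, \cite{DGMP} also requires that $d\alpha(\phi\cdot,\cdot)+d\alpha(\cdot,\phi\cdot)=0$, which is automatic in dimension $3$. A metric in this smaller class is critical within it if and only if it is critical in our sense. Indeed, write $d\alpha=\beta(N\cdot,\cdot)$, so that $\dot N=0$. The condition says that $N$ commutes with $\phi$. Then $N$ commutes with $\dot\phi$, $A$ and $\dot A$, so the variation $S=\dot A$ stays in the class.
\end{remark}

\begin{example}\label{ex:holomorphic}
If $\Lie_R\alpha=0$ and $\Lie_R\phi=0$, then $A$ and $\dot A$ commute with $\phi$, and~\eqref{eq:EL} holds. So the suspension of any biholomorphism of a compact complex manifold is critical, with $\alpha=dt$ and any Hermitian metric on the fibres. For $(z,w)\mapsto(z+w,w)$ on $(\mathbb C/\mathbb Z[i])^2$ the derivative grows linearly. This flow is not fibrewise algebraic, by Proposition~\ref{prop:diagonal}.
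\end{example}

\section{Properties and structure of critical metrics in dimension three}\label{sec:structure}

In this section $\dim M=3$, $\Lie_R\alpha=0$, and $g$ is critical. Let $\pm\mu$, with $\mu\ge0$, be the eigenvalues of $B$. The smooth tensor $q:=\beta(B\cdot,\cdot)$ is symmetric and traceless, and $|q|=\sqrt2\,\mu$. By Corollary~\ref{cor:EL},
\begin{equation}\label{eq:q}
\Lie_Rq=0,\qquad \mu(\Phi^tx)=\mu(x)\exp\Bigl(-\int_0^tf(\Phi^{t'}x)\,dt'\Bigr).
\end{equation}
Set
\[
k:=|\nabla q|,\qquad s(x,t):=\int_0^t\mu(\Phi^{t'}x)\,dt'.
\]
Assume that $B\not\equiv0$, and fix a connected component $U$ of $\{\mu>0\}$. It is flow-invariant. Our aim is to show that $U=M$.

\subsection{The structure equations}

On $U$ there are $1$-forms $\theta^\pm$ vanishing on $R$, unique up to a common sign, with
\begin{equation}\label{eq:theta}
\theta^\pm\circ B=\pm\mu\,\theta^\pm,\qquad \mu\gamma=(\theta^+)^2+(\theta^-)^2,\qquad \mu\beta=\theta^+\wedge\theta^-.
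\end{equation}

\begin{lemma}\label{lem:structure}
The following hold on $U$.
\begin{enumerate}
\item $\Lie_R\theta^\pm=\pm\mu\theta^\pm$, and $s(x,\cdot)$ maps onto $\R$ for almost every $x$.
\item An invariant $1$-form that vanishes on $R$ is zero. In particular, smooth first integrals are constant.
\item There is a $1$-form $\omega$ with $\omega(R)=\mu$ such that $(\omega,\theta^+,\theta^-)$ is an algebraic coframe. Moreover $d\alpha=c_2\,\theta^+\wedge\theta^-$ with $c_2$ constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenlines of $B$ are invariant, and $\Lie_R(\mu\gamma)=2\mu\gamma(B\cdot,\cdot)$. This gives the formula in (1). The finite measure $\mu\,\vol$ is invariant, so almost every point of $U$ is recurrent in both time directions. At such points $s(x,t)\to\pm\infty$ as $t\to\pm\infty$.

If $a_+\theta^++a_-\theta^-$ is invariant, then $|a_\pm(\Phi^tx)|=e^{\mp s(x,t)}|a_\pm(x)|$. So $a_\pm$ vanish at recurrent points, and hence everywhere. This proves (2).

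By (1), $d\theta^\pm=\pm\mu\,\alpha\wedge\theta^\pm+b_\pm\theta^+\wedge\theta^-$ for some functions $b_\pm$. Then $\omega=\mu\alpha-b_+\theta^--b_-\theta^+$ is the unique solution of $d\theta^\pm=\pm\omega\wedge\theta^\pm$. Differentiating gives $d\omega\wedge\theta^\pm=0$, and we also have $\iota_Rd\alpha=0$. Thus $d\omega$ and $d\alpha$ are multiples of the closed form $\theta^+\wedge\theta^-$. The factors are first integrals, so they are constant.
\end{proof}

\subsection{The simple zeros}

\begin{lemma}\label{lem:zeros}
The set $\{q=0,\ k>0\}$ is null for the $2$-dimensional Hausdorff measure $\mathcal H^2$.
\end{lemma}

\begin{proof}
At a zero of $q$, the derivative $\nabla q$ does not depend on the connection and vanishes in the direction of $R$. It is a linear map from $\xi$ to the plane of traceless symmetric forms. The zeros where it has rank two form a curve. Let $Z$ be the invariant set of zeros where it has rank one, and suppose that $\mathcal H^2(Z)>0$.

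\emph{Step 1: $Z$ contains a recurrent point.}
For $z\in Z$, the map $D\Phi^t|_{\xi_z}$ is a similarity, whose ratio $\lambda_t$ satisfies $\lambda_t^2=\exp\int_0^tf(\Phi^{t'}z)\,dt'$. Invariance of the $3$-tensor $\nabla q$ gives
\begin{equation}\label{eq:ratio}
k(\Phi^tz)\,\lambda_t^3=k(z).
\end{equation}
In a flow box the components of $q$ are independent of time. So $Z$ lies locally in a smooth surface tangent to $R$, on which $\Phi^t$ has Jacobian $\lambda_t$ at $z$. Therefore the measure $k^{1/3}\mathcal H^2|_Z$ is invariant.

This measure is finite. Let $b$ be a component of $q$ in a coordinate cube, restricted to a segment parallel to the $j$-th axis. If $x_1<\dots<x_N$ are zeros of $b$, Rolle's theorem gives $|\partial_jb(x_i)|\le C(x_{i+3}-x_i)^3$ for $i\le N-3$. Hence $\sum_i|\partial_jb(x_i)|^{1/3}$ is bounded independently of $N$ and of the segment. Now split $Z$ according to which of the finitely many numbers $|\partial_jb|$ is largest. On each piece $k\le C|\partial_jb|$, and $\{b=0\}$ is locally a graph of bounded slope over the other two coordinates. The area formula gives finiteness.

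By Poincar\'e recurrence there are $z\in Z$ and $t_j\to\infty$ with $z_j:=\Phi^{t_j}z\to z$.

\emph{Step 2: the return maps have bounded $2$-jets.}
Take a transverse disc through $z$, with coordinates $w$ centred at $z$. We may assume that the $z_j$ lie on it. The germ at $z$ of the corresponding return map has the form
\[
h_j(w)=z_j+L_j\bigl(w+Q_j(w)\bigr)+O(|w|^3),
\]
with $L_j$ linear and $Q_j$ a quadratic vector field. By~\eqref{eq:ratio}, $L_j$ and $L_j^{-1}$ are bounded. Let $q_1$ be the linear part of $q$ at $z$. The terms of degree two in $h_j^*q=q$ show that $\Lie_{Q_j}q_1$ is bounded.

It remains to see that $Q\mapsto\Lie_Qq_1$ is injective on quadratic vector fields. Since the rank is one, there are linear coordinates in which $q_1=(au+bv)\,du\,dv$ with $(a,b)\ne(0,0)$. Suppose that $\Lie_Qq_1=0$. The coefficients of $du^2$ and $dv^2$ force $Q=a'u^2\partial_u+b'v^2\partial_v$. The coefficient of $du\,dv$ is then
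\[
3aa'u^2+2(ab'+ba')uv+3bb'v^2,
\]
which vanishes only if $a'=b'=0$. So the $Q_j$ are bounded.

\emph{Step 3: the contradiction.}
Let $\Delta_j(w)$ be the logarithm of the ratio of the singular values of $Dh_j(w)$, measured with $\gamma$. We have $\Delta_j(0)=0$. By Step 2, $\limsup_{w\to0}\Delta_j(w)/|w|$ is bounded independently of $j$.

On the other hand, Lemma~\ref{lem:structure}(1) applies to every component of $\{\mu>0\}$. It gives $\Delta_j(w)=2s(w,t_j(w))$, where $t_j(w)$ is the return time. Choose a ray on which $\mu(w)\ge c|w|$ near $0$, with $c>0$. By~\eqref{eq:q}, along this ray
\[
\lim_{w\to0}\frac{\Delta_j(w)}{\mu(w)}=2\int_0^{t_j}\lambda_t^{-2}\,dt .
\]
The right side tends to infinity with $j$, because $\lambda_t$ is uniformly bounded on the intervals $[t_i-1,t_i]$. This is a contradiction.
\end{proof}

\subsection{Completeness}

If necessary, replace $U$ by a connected double cover on which $\theta^\pm$ are globally defined. This changes integrals by a factor of at most $2$ and does not affect compactness. On $P:=U\times\R$, with second coordinate $\psi$, consider the coframe
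\[
\alpha,\qquad \Omega=\omega-d\psi,\qquad \Theta^\pm=e^{\mp\psi}\theta^\pm .
\]
It satisfies
\[
d\Theta^\pm=\pm\Omega\wedge\Theta^\pm,\qquad d\Omega=c_1\Theta^+\wedge\Theta^-,\qquad d\alpha=c_2\Theta^+\wedge\Theta^- .
\]
Let $(\hat R,\hat Y,\hat X_+,\hat X_-)$ be the dual frame. These are the Maurer--Cartan equations of a simply connected group $\hat G$. The subgroup $\exp\R\hat R$ is central, and the quotient by it is the group $G$ of~\eqref{eq:MC}. The flows of $\hat R$ and $\hat Y$ on $P$ commute, and they are
\[
\hat\Phi^t(x,\psi)=(\Phi^tx,\psi+s(x,t)),\qquad \Psi^\sigma(x,\psi)=(x,\psi-\sigma).
\]
Note that $\psi$ increases strictly along the orbits of $\hat\Phi$.

Give $P$ the metric that makes the coframe orthonormal. Then $\hat\Phi^t$ is an isometry and $\Psi^\sigma$ is $e^{|\sigma|}$-bi-Lipschitz. Let $\delta(z)\in(0,\infty]$ be the supremum of the radii of the compact closed balls centred at $z$, and put
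\[
S_\rho:=\{x\in U:\delta(x,0)\le\rho\}.
\]

\begin{lemma}\label{lem:upper}
We have $\int_{S_\rho}\mu^2\,\vol=o(\rho^2)$ as $\rho\to0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:delta}
\delta(x,0)\ge c\min\bigl(\mu,\ \mu^{3/2}/k\bigr),
\end{equation}
where $\mu$ and $k$ are evaluated at $x$. Put $r=\epsilon\min(\mu^{1/2},\mu/k)$, with $\epsilon$ small and independent of $x$. Since $\nabla^2q$ is bounded, $|\nabla q|\le C\epsilon\mu/r$ on the closed $g$-ball $D$ of radius $r$ about $x$. So $|q|$ varies by a factor of at most $2$ from its central value on $D$. By~\eqref{eq:theta}, $|d\theta^\pm|\le C\mu^{1/2}/r$ on $D$, and hence $|\omega|\le C/r$ there.

Consider a path of length $\ell$ in $P$ that starts at $(x,0)$ and stays in the compact set $D\times[-1,1]$. Its projection has $g$-length at most $C\mu^{-1/2}\ell$. Along it, $\psi$ changes by at most $\ell+C\mu^{-1/2}\ell/r$. So the path cannot reach the boundary of this set if $\ell\le c\mu^{1/2}r$. This proves~\eqref{eq:delta}.

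It follows that
\[
S_\rho\subset\{0<\mu\le C\rho\}\cup T_\rho,\qquad T_\rho:=\{0<\mu^3\le C\rho^2k^2\}.
\]
The volume of the first set tends to $0$, so it contributes $o(\rho^2)$.

By the Vitali covering lemma, $\{k>0\}$ is covered by countably many closed balls $D_i$, with centres $x_i$ and radii $\epsilon k_i$ where $k_i=k(x_i)$, whose concentric balls of one fifth the radius are disjoint. Hence $\sum_ik_i^3<\infty$. For $\epsilon$ small and independent of $i$, we have $k_i/2\le k\le2k_i$ on $D_i$. Moreover, in normal coordinates at $x_i$, some component $b$ of $q$ satisfies $|\partial_jb|\ge ck_i$ on $D_i$ for some $j$.

On $T_\rho\cap D_i$ we have $\mu\le m:=C(\rho k_i)^{2/3}$. Each segment in $D_i$ parallel to the $j$-th axis meets $\{\mu\le m\}$ in length at most $Cm/k_i$. Let $a_i(\rho)$ be the area of the projection of $D_i\cap\{\mu\le m\}$ along this axis. Then
\[
\rho^{-2}\int_{T_\rho\cap D_i}\mu^2\,\vol\le C\rho^{-2}m^3k_i^{-1}a_i(\rho)\le C'k_i\,a_i(\rho).
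\]
Here $a_i(\rho)\le Ck_i^2$. As $\rho\to0$, $a_i(\rho)$ tends to the area of the projection of $D_i\cap\{q=0\}$, which is zero by Lemma~\ref{lem:zeros}. Summing over $i$, dominated convergence finishes the proof.
\end{proof}

\begin{proposition}\label{prop:complete}
The Riemannian manifold $P$ is complete.
\end{proposition}

\begin{proof}
Suppose not. We show that $\int_{S_{2\rho}}\mu^2\,\vol\ge c\rho^2$ for all small $\rho$, which contradicts Lemma~\ref{lem:upper}.

\emph{Step 1: a ball reaching the boundary.}
Since $\inf\delta=0$, there is $z_0\in P$ with $\rho_0:=\delta(z_0)$ less than half the convexity radius of $\hat G$. Let $\mathcal B\subset\hat G$ be the open ball of radius $\rho_0$ about the identity $e$. Using the Riemannian exponential maps, and the coframes to identify tangent spaces, define
\[
\pi=\operatorname{Exp}_{z_0}\circ\operatorname{Exp}_e^{-1}\colon\mathcal B\to P .
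\]
This map preserves the coframes near $e$, and hence everywhere by analyticity.

By the Hopf--Rinow argument, some geodesic from $z_0$ leaves every compact set as its length tends to $\rho_0$. Let $p\in\partial\mathcal B$ be the endpoint of the corresponding radius. Since $\mathcal B$ is convex,
\begin{equation}\label{eq:p}
\delta(\pi(y))\le\operatorname{dist}(y,p)\qquad\text{for all }y\in\mathcal B .
\end{equation}

\emph{Step 2: injectivity modulo the flow.}
We claim that there is $\epsilon>0$ with the following property. If $y,y'\in\mathcal B$ satisfy $\operatorname{dist}(y,y')<\epsilon$, and $\pi(y')=\hat\Phi^T\Psi^\sigma\pi(y)$ with $|\sigma|<\epsilon$ and $T\in\R$, then $y'$ and $y\exp\sigma\hat Y$ have the same image in $G$.

Write $y'=ay\exp\sigma\hat Y$. Then $a\to e$ uniformly as $\epsilon\to0$. The two maps
\[
w\mapsto\pi(aw\exp\sigma\hat Y),\qquad w\mapsto\hat\Phi^T\Psi^\sigma\pi(w)
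\]
are defined on $\mathcal B\cap a^{-1}\mathcal B\exp(-\sigma\hat Y)$. In normal coordinates at $e$, this set is the intersection of a round ball with a $C^2$-small perturbation of it, so it is convex. The two maps pull back the coframe in the same way and agree at $y$. Hence they coincide.

Taking $w=\exp(-\sigma\hat Y)$ gives $\pi(a)=\hat\Phi^T(z_0)$. The function $\psi$ is strictly increasing on the orbit of $z_0$, so $T\to0$ as $a\to e$. Since $\pi$ is injective near $e$, we conclude that $a=\exp T\hat R$. This proves the claim.

\emph{Step 3: the volume bound.}
Decrease $\epsilon$ so that $e^\epsilon\le2$ and so that $\exp(uX_+)\exp(vX_-)\exp(\sigma Y)$ is a chart of $G$ for $|u|,|v|,|\sigma|\le\epsilon$. For $\rho<\min(\epsilon,\rho_0)$, let $y_0$ be the point of the radius $[e,p]$ at distance $\rho/2$ from $p$. Define
\[
F(u,v,\sigma)=\Psi^\sigma\pi\bigl(y_0\exp(u\hat X_+)\exp(v\hat X_-)\bigr),\qquad |u|,|v|<\rho/4,\quad 0<\sigma<\epsilon .
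\]
This hypersurface is transverse to $\hat\Phi$, and by Step 2 distinct parameters give distinct orbits. By~\eqref{eq:p}, $\delta\le2\rho$ along these orbits.

The form $\Lambda=\Omega\wedge\Theta^+\wedge\Theta^-$ is invariant under $\hat\Phi$ and annihilates $\hat R$. Its pullback $F^*\Lambda$ is the Haar form of $G$ in the chart above, so $\int|F^*\Lambda|\ge c\rho^2$. By Lemma~\ref{lem:structure}(1), almost all of these orbits cross $\{\psi=0\}$. They do so inside $S_{2\rho}$, and there $\Lambda$ restricts to $\omega\wedge\theta^+\wedge\theta^-=\mu^2\,\vol$. The bound follows.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Critical metrics in dimension three}

We keep the notation of Section~\ref{sec:structure}. We need two facts about lattices~\cite[Chapters III and V]{Ra}. A lattice in a connected solvable Lie group is cocompact. A lattice in $\SLt$ contains a finite index subgroup of the centre and projects to a lattice in $\mathrm{PSL}(2,\R)$.

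\begin{proposition}\label{prop:compact}
The set $U$ is compact.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:complete}, $P=\Gamma\backslash\hat G$ with $\Gamma$ discrete. Suppose that $a_j\exp(t_j\hat R)\in\Gamma$ and $a_j\to e$. Then $\hat\Phi^{-t_j}(\Gamma e)\to\Gamma e$, and the monotonicity of $\psi$ forces $t_j\to0$. So these elements are eventually trivial. Thus $\Gamma$ projects isomorphically onto a discrete subgroup $\Gamma_1$ of $G$.

Consequently $P\to N:=\Gamma_1\backslash G$ is a principal $\R$-bundle whose fibres are the orbits of $\hat\Phi$. The hypersurface $U=\{\psi=0\}$ is transverse to the fibres. It meets each fibre at most once, and it meets almost all of them. So $U$ embeds as an open subset of full measure in $N$, and $N$ has finite volume $\int_U\mu^2\,\vol$.

If $N$ is compact, the homotopy equivalences $U\simeq P\simeq N$ give $H_3(U)\neq0$. So $U$ is compact.

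Otherwise $c_1\ne0$, and $N$ finitely covers the unit tangent bundle of a hyperbolic orbifold of finite area with a cusp. Put $c=c_2/c_1$. The closed form $\alpha-c\,\Omega$ is the differential of a homomorphism $\chi\colon\hat G\to\R$.

Let $O\subset N$ be a closed orbit of $Y$, with period $\ell>0$. It corresponds to some $h\in\Gamma$ that is conjugate in $\hat G$ to $\exp(\ell\hat Y+T\hat R)$ for some $T$. Applying $\chi$ gives $T=c\ell+\chi(h)$. A point $(x,\psi)$ over $O$ is fixed by $\Psi^\ell\hat\Phi^T$, which means that $\Phi^Tx=x$ and $s(x,T)=\ell$. Hence $O$ lies in $U$, where it is the Reeb orbit of $x$, and
\[
0<\int_O\mu^{-1}\omega=T=c\ell+\chi(h).
\]
Since $-Y$ is conjugate to $Y$ in $G$, the element $h^{-1}$ also corresponds to a closed orbit of period $\ell$. Thus $c\ell-\chi(h)>0$. It follows that the mean of $1/\mu$ over every closed orbit of $Y$ is less than $2c$.

However, there are closed orbits that spend an arbitrarily small fraction of their period in any given compact subset of $N$. Indeed, take the closed geodesics of $p^jh_0$ as $j\to\infty$, where $p$ is parabolic and $h_0$ does not fix the fixed point of $p$. The sets $\{x\in U:\mu(x)\ge\epsilon\}$ are compact, so the means of $1/\mu$ are unbounded. This is a contradiction.
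\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Case (1) says that the flow is conformal on $\xi$, that is, $B=0$. By Corollary~\ref{cor:EL}, the metrics in both cases are critical.

Conversely, let $g$ be critical with $B\not\equiv0$. By Proposition~\ref{prop:compact}, $\mu>0$ on all of $M$. Lemma~\ref{lem:structure} gives an algebraic coframe on $M$, with $Y=R/\mu$. Put $\tau=\alpha(Y)=1/\mu$. By~\eqref{eq:theta}, $\beta$ and $g$ have the form given in Example~\ref{ex:model}. If $c_1\neq0$, then $\alpha-(c_2/c_1)\omega$ is closed. If $c_1=0$, Stokes' theorem gives
\[
0=\int_M\omega\wedge d\alpha=c_2\int_M\mu^2\,\vol ,
\]
so $\alpha$ itself is closed. Hence we are in case (2).

Finally, suppose that $\Lie_R\beta=0$, so $f=0$. In case (1), $A=0$ and $R$ is Killing. In case (2), $\tau$ is a first integral, so it is constant. Then $\alpha-\tau\omega$ is invariant and vanishes on $R$, so $\alpha=\tau\omega$ by Lemma~\ref{lem:structure}(2).
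\end{proof}

\subsection{Invariant structures in any dimension}

Call a metric \emph{diagonal} for a flow $\Phi^t$ if the tangent bundle is an orthogonal sum of smooth invariant subbundles $E_\lambda$, indexed by real constants, with $|D\Phi^tv|=e^{\lambda t}|v|$ for $v\in E_\lambda$. On a compact manifold the $E_\lambda$ are determined by the growth rates as $t\to\pm\infty$, so they depend only on the flow. We denote by $F^t$ the flow of bundle isometries that equals $e^{-\lambda t}D\Phi^t$ on $E_\lambda$.

\begin{lemma}\label{lem:diagonal}
For an $R$-invariant structure, a compatible metric is critical if and only if it is diagonal. If the Reeb flow has any diagonal metric, then it has a compatible one.
\end{lemma}

\begin{proof}
Extend $A$ by $AR=0$, so that $\Lie_Rg=2g(A\cdot,\cdot)$. A diagonal metric has $A=\lambda$ on $E_\lambda$, so $\Lie_RA=0$.

Conversely, suppose that $\Lie_RA=0$. Then $(\Phi^t)^*g=g(e^{2tA}\cdot,\cdot)$, and we must show that the eigenvalues of $A$ are constant. Let $M_0$ be the open set where the number of distinct eigenvalues is maximal. The characteristic polynomial is invariant, so each orbit in $M_0$ has compact closure in $M_0$. On $M_0$, let $\lambda$ be a smooth eigenvalue function with eigenbundle $E$. Let $g_\lambda$ equal $g$ on $E$ and have kernel $E^\perp$, so that $(\Phi^t)^*g_\lambda=e^{2t\lambda}g_\lambda$.

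Fix $x\in M_0$ with $\lambda(x)\neq0$. The form $d\lambda$ is invariant and bounded along the orbit of $x$. So it vanishes on the eigenvectors of $A_x$ with nonzero eigenvalue. For a vector field $V\perp E$, let $\sigma(V)$ be the $g_\lambda$-trace of $(\Lie_Vg_\lambda)|_E$. This is tensorial in $V$, and
\[
\sigma(D\Phi^tV)=\sigma(V)+2t\operatorname{rank}(E)\,d\lambda(V).
\]
For $V\in\ker A_x$ the left side is bounded in $t$, so $d\lambda(V)=0$. Thus $d(\lambda^2)=0$ on $M_0$. The characteristic polynomial is therefore constant on each component of $M_0$. Such a component is then closed, so it equals $M$.

Now let $g_0$ be any diagonal metric. By invariance and boundedness, $\alpha(E_\lambda)=0$ for $\lambda\neq0$, and $\beta(E_\lambda,E_{\lambda'})=0$ for $\lambda+\lambda'\ne0$. So $F^t$ preserves $\xi$ and $\beta$. Write $\beta=g_0(\cdot,J\cdot)$ on $\xi$. Then $|J|=(-J^2)^{1/2}$ preserves each $E_\lambda\cap\xi$ and commutes with $F^t$. Hence $\gamma=g_0(|J|\cdot,\cdot)$ defines a metric that is compatible and diagonal.
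\end{proof}

\begin{proposition}\label{prop:diagonal}
A flow on $M$ has a diagonal metric if and only if it is fibrewise algebraic. The nonzero exponents $\lambda$ are then the nonzero eigenvalues of $-\ad X$, with the same multiplicities.
\end{proposition}

\begin{proof}
Suppose that the flow is fibrewise algebraic. On $V\times(\Gamma\backslash G)$, take the product of a metric on $V$ and a left-invariant metric making the eigenspaces of $\ad X$ orthogonal. This metric is diagonal. The local bundles $E_\lambda$ are determined by growth rates along the compact fibres, so they agree on overlaps and are $K$-invariant. Patch the metrics with a partition of unity on $W$, and average over $K$. The $K$-orbits are tangent to $E_0$, so the quotient metric on $M$ is diagonal, with the stated exponents.

Conversely, let $g$ be diagonal.

\emph{Step 1: a frame of eigenfields.}
Apply the Koszul formula to the degenerate metric $g_\lambda$ that equals $g$ on $E_\lambda$ and has kernel $E_\lambda^\perp$. It defines $g_\lambda(D_VY,Z)$ for every vector field $V$ and all sections $Y,Z$ of $E_\lambda$. This is a metric connection on $E_\lambda$. It is invariant under $D\Phi^t$ and $F^t$, because the flow multiplies $g_\lambda$ by a constant.

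Let $P$ be a component of the bundle of orthonormal frames adapted to $\bigoplus E_\lambda$. It has a compact structure group $K$, and $F^t$ acts on it as an equivariant lift of the flow. The standard horizontal fields of $D$ and the fundamental vertical fields form a global frame $(X_i)$ of $P$ with
\[
F^t_*X_i=e^{\lambda_it}X_i ,
\]
where $\lambda_i=0$ for the vertical fields.

Let $\mathcal I$ be the ring of smooth first integrals of $F^t$. A function with $h\circ F^t=e^{\lambda t}h$ belongs to $\mathcal I$, because it vanishes if $\lambda\ne0$. Therefore $\mathcal I$ contains the coefficients, in this frame, of each bracket $[X_i,X_j]$ and of the generator of $F^t$. Likewise, for $h\in\mathcal I$ we have $X_ih\in\mathcal I$, and $X_ih=0$ if $\lambda_i\neq0$.

\emph{Step 2: the fibration.}
The flow of each $X_i$ preserves $\mathcal I$. Indeed, it commutes with $F^t$ if $\lambda_i=0$, and it fixes every element of $\mathcal I$ otherwise. These flows generate a transitive group. So the space $\{dh_p:h\in\mathcal I\}$ has dimension independent of $p$.

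The components of the common level sets of $\mathcal I$ therefore form a foliation with compact leaves. It has no holonomy, since elements of $\mathcal I$ give coordinates on transversals. By Reeb stability it is a fibre bundle $P\to W$, and $\mathcal I=C^\infty(W)$.

The fields $X_i$ with $\lambda_i=0$ project to fields spanning $TW$. Composing their flows gives local trivializations in which $F^t$ is the identity times the flow on one fibre. As $W$ is connected, the flows on all fibres are conjugate. A first integral on a fibre extends to $P$ by means of a cutoff function on $W$, so it is constant.

\emph{Step 3: the fibre.}
Fix a fibre. The functions $X_ih$, for $h\in\mathcal I$, are constant on it. So a constant linear combination of the $X_i$ that is tangent to the fibre at one point is tangent to it everywhere. These combinations parallelize the fibre, and by Step 1 their restrictions form a Lie algebra $\fg$. Hence the fibre is $\Gamma\backslash G$. The generator of $F^t$ restricts to an element $X\in\fg$. Finally, $\ad X$ is the restriction to $\fg$ of the diagonal map $X_i\mapsto-\lambda_iX_i$.
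\end{proof}

Lemma~\ref{lem:diagonal}, Proposition~\ref{prop:diagonal} and~\eqref{eq:density} prove Theorem~\ref{thm:all}, except for statement (2).

\subsection{Stable Hamiltonian structures}

\begin{proof}[Proof of Theorem~\ref{thm:all}(2)]
Let $P\to W$ be as in Definition~\ref{def:fibrewise}. Call a tensor on $P$ \emph{tame} if it is a finite sum of eigentensors of the flow with real exponents. A model flow has only constant first integrals. So a tensor is tame exactly when its coefficients, in a local frame made of coordinate fields on $V$ and a basis of $\fg$, are constant on the fibres. In particular, the Lie algebra $\fg_w$ of tame vector fields on the fibre over $w$ is intrinsic. These algebras, marked by the generator of the flow, form a $K$-equivariant bundle over $W$ with fibre $(\fg,X)$.

\emph{Step 1: an auxiliary manifold.}
The group $\operatorname{Aut}(\fg,X)$ is real algebraic, so it has finitely many components. Let $L$ be a maximal compact subgroup. Every compact subgroup has a nonempty contractible fixed set in $\operatorname{Aut}(\fg,X)/L$ (see~\cite{Ab}). So the structure group reduces $K$-equivariantly to $L$. Let $Q\to W$ be the resulting principal $L$-bundle, and put $P'=P\times_WQ$.

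Then $P'$ is a principal $(K\times L)$-bundle over $M$, and it is a bundle of model flows over $Q$. Each element of $\fg$ defines a global, tame, $K$-invariant vector field on $P'$, and $X$ generates the flow. As above, $P'$ has a $(K\times L)$-invariant diagonal metric. The orthogonal complement of the orbits is a flow-invariant connection on $P'\to M$. Let $\vartheta$ be its connection form. After subtracting $\vartheta(X)\alpha$, we may assume that $\vartheta(X)=0$.

Let $T\subset L$ be a maximal torus, and let $\nu\in\mathfrak l^*$ be a regular element fixed by $T$, extended by zero on $\mathfrak k$. The form $d\langle\nu,\vartheta\rangle$ descends to $M'=P'/(K\times T)$, and it is symplectic on the fibres $L/T$ of $M'\to M$. This is Sternberg's coupling construction~\cite{St}. For small $\epsilon>0$, the forms $\alpha$ and
\[
\beta'=\beta+\epsilon\,d\langle\nu,\vartheta\rangle
\]
define a stable Hamiltonian structure on $M'$, with Reeb field $X$. Write $\dim M'=2m+1$.

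\emph{Step 2: a second vector field.}
A completely reducible group of automorphisms of a real Lie algebra preserves a Levi subalgebra~\cite{Mos}. So there is a Levi subalgebra $\fs\cong\fg/\operatorname{rad}\fg$ invariant under $T$ and $\ad X$. They act on $\fs$ through commuting semisimple elements of $\fs$, and these lie in a Cartan subalgebra. Its split part contains the image $\bar X$ of $X$. Suppose, for a contradiction, that the split part also contains some $Y\notin\R\bar X$.

The field $Y$ commutes with $X$ and descends to $M'$. There it is nowhere proportional to $X$. Otherwise some $Y-cX$ would agree with a generator of $K\times T$ at a point of $P'$. Both are tame, so they would agree on the whole fibre over $Q$ through that point. Then $\ad(Y-cX)$ would have purely imaginary spectrum, forcing $Y=c\bar X$.

\emph{Step 3: a cohomologous degenerate form.}
Through Lie derivatives, $\fs$ acts $C^\infty(Q)$-linearly on tame forms. This is a family of finite-dimensional representations of $\fs$ parametrized by $Q$. So $\Lie_Y$ is diagonalizable on tame forms, with finitely many real eigenvalues. The projection $\Pi$ onto its kernel is a polynomial in $\Lie_Y$ with constant term $1$.

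Call a form on $M'$ basic if it is flow-invariant and annihilates $X$. Since $\beta'$ is closed, Cartan's formula shows that $\beta_0:=\Pi\beta'$ differs from $\beta'$ by the differential of a basic form.

By Whitehead's second lemma there is a unique linear map $Z\mapsto h_Z$ from $\fs$ to $C^\infty(Q)$ with $\beta'(Z_1,Z_2)=h_{[Z_1,Z_2]}$. Put $c(Z)=\iota_Z\beta'-dh_Z$. Cartan's formula gives
\[
c([Z_1,Z_2])=\Lie_{Z_1}c(Z_2)-\Lie_{Z_2}c(Z_1).
\]
By Whitehead's first lemma, $c(Y)$ lies in the image of $\Lie_Y$ over each point of $Q$. So $\Pi c(Y)=0$, that is, $\iota_Y\beta_0=dh_Y$. By uniqueness, $h_Y$ descends to $M'$.

The fields $X$ and $Y$ are independent invariant sections of $E_0\subset TM'$. So a diagonal metric provides a basic $1$-form $\eta$ with $\eta(Y)=1$. Replacing $\eta$ by $\Pi\eta$, we may assume that $\Lie_Y\eta=0$. Then $\beta_1=\beta_0+d(h_Y\eta)$ annihilates both $X$ and $Y$, so $\beta_1^m=0$. Hence $(\beta')^m=d\zeta$ with $\zeta$ basic, and
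\[
\int_{M'}\alpha\wedge(\beta')^m=\int_{M'}d\alpha\wedge\zeta=0,
\]
because $d\alpha\wedge\zeta$ annihilates $X$. This is impossible, as $\alpha\wedge(\beta')^m$ is a volume form.
\end{proof}

\subsection{Critical metrics for arbitrary flows}

\begin{proof}[Proof of Theorem~\ref{thm:flexible}]
\emph{Step 1: a solution outside disjoint flow boxes.}
There are finitely many disjoint closed transverse discs whose interiors meet every half-orbit. To construct them, cover $M$ by finitely many flow boxes and treat these in turn. Each orbit segment of the current box meets the discs already chosen in a finite set. So we can add finitely many small discs, at distinct heights and missing the earlier ones, whose interiors meet all these segments. Thicken the discs to disjoint flow boxes, and let $\mathcal C$ be the union of their interiors.

Every point lies inside an immersed flow box, with coordinates $(y,t)$, whose two ends lie in $\mathcal C$. Multiply $dt$ and $|dy|^2$ by a cutoff function that is independent of $t$ away from the ends, and push the results forward to $M$ by summing over preimages. Adding finitely many such terms gives a $1$-form $\alpha_0$ with $\alpha_0(R)>0$ and a metric $\gamma_0$ on $TM/\R R$. Their Lie derivatives along $R$ have compact support in $\mathcal C$.

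Take $\alpha=\alpha_0/\alpha_0(R)$, and let $\gamma$ be the compatible metric conformal to $\gamma_0$. Then $\kappa$ and $B$ have compact support in $\mathcal C$. So~\eqref{eq:EL} holds outside a compact subset of $\mathcal C$.

\emph{Step 2: a control problem.}
Consider one of the disjoint boxes $D\times I$, with $R=\partial_t$ and $\beta=\rho\,dy_1\wedge dy_2$, where $\rho>0$. Write $\alpha=dt+a\cdot dy$ and $\gamma=\rho J$. Here $a\in\R^2$, and $J$ lies in the space $\mathbb H$ of positive symmetric matrices of determinant one. Equation~\eqref{eq:EL} becomes
\begin{equation}\label{eq:control}
\partial_t\bigl(\rho J^{-1}\partial_tJ\bigr)=-\bigl(J^{-1}\kappa\kappa^{\mathsf T}\bigr)_0,\qquad \partial_ta=\kappa,
\end{equation}
where the subscript denotes the traceless part. We regard $\kappa$ as a control.

Step 1 prescribes values $p_0(y),p_1(y)\in\mathbb H\times\R^2$ of $(J,a)$ at the two ends of the box, and they agree near $\partial D$. It suffices to find a smooth $\kappa$, compactly supported in the interior of the box, that steers $p_0(y)$ at rest to $p_1(y)$ at rest for every $y$.

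Join $p_0$ to $p_1$ by a homotopy that is stationary outside a compact set $D'\subset\operatorname{int}D$. Divide $I$ and the homotopy into $N$ equal parts, to be treated one after another. The system~\eqref{eq:control} is invariant under affine changes of time, the action of $\mathrm{SL}(2,\R)$, translations of $a$, and the scaling $(\rho,a)\mapsto(c^2\rho,ca)$. So in each part we may arrange, smoothly in $y$, that $t\in[0,1]$, that the initial point is $(1,0)$, and that $\rho=1$ at $t=0$. As $N\to\infty$, $\rho$ tends to $1$ in $C^1[0,1]$ and the target tends to $(1,0)$, uniformly. For $y\notin D'$ the target equals $(1,0)$.

\emph{Step 3: small displacements.}
Put $\kappa=\epsilon u$, $a=\epsilon b$ and $J=\exp(\epsilon^2j)$. The solution $(b,j)$ that starts at rest depends smoothly on $(\epsilon,u,\rho)$, including at $\epsilon=0$. Identify $\R^2$ and the traceless symmetric matrices with $\mathbb C$, in such a way that $(uu^{\mathsf T})_0=u^2$. For $\epsilon=0$ and $\rho=1$, the endpoint map is
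\[
u\longmapsto\bigl(b,\ \partial_tj,\ j\bigr)(1)=\Bigl(\int_0^1u\,dt,\ -\int_0^1u^2\,dt,\ -\int_0^1(1-t)u^2\,dt\Bigr).
\]
Let $\chi\neq0$ be a real bump function supported in $(0,1/8)$, and set
\[
u_0(t)=\sum_{l=0}^7z_l\,\chi(t-l/8),\qquad (z_l)=(1,-1,i,-i,i,-i,1,-1).
\]
Since $\sum z_l=\sum z_l^2=\sum lz_l^2=0$, the endpoint map vanishes at $u_0$. The functions $1$, $u_0$ and $tu_0$ are linearly independent over $\mathbb C$. So the derivative at $u_0$ maps some finite-dimensional space $\mathcal V\subset C_c^\infty((0,1),\mathbb C)$ isomorphically onto $\mathbb C^3$.

By the implicit function theorem there is $\epsilon_0>0$ with the following property. Whenever $|\epsilon|$, $\|\rho-1\|_{C^1}$ and $|(b_1,j_1)|$ are at most $\epsilon_0$, some $u\in u_0+\mathcal V$, depending smoothly on these data, has endpoint $(b_1,0,j_1)$.

Take for $\epsilon$ a cutoff function of $y$ with values in $[0,\epsilon_0]$, equal to $\epsilon_0$ on $D'$ and to $0$ near $\partial D$. For the target $(J_1,a_1)$, put $b_1=a_1/\epsilon_0$ and $j_1=\epsilon_0^{-2}\log J_1$. These vanish outside $D'$, and they are small when $N$ is large. The resulting control $\kappa=\epsilon u$ reaches the target at rest and has the required support. Concatenating the $N$ controls in each box completes the proof.
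\end{proof}

\end{document}
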